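\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\sO{\mathcal{O}}
\def\sS{\mathcal{S}}
\def\fm{\mathfrak{m}}
\def\ord{\mathrm{ord}}
\def\is{\equiv}
\def\ba{\mathbf a}
\def\bc{\mathbf c}
\def\be{\mathbf e}
\def\bk{\mathbf k}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bl{\boldsymbol\ell}
\def\one{\mathbf 1}

\title{Dwork congruences for A-hypergeometric systems with arbitrary rational parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

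\section{Introduction}

Write $F_m(t)$ for the part of degree $<m$ of a power series $F(t)$. For the Gauss series $F(t)=F(1/4,1/3,1/2|t)$ and a prime $p\is1\pmod{12}$, a theorem of Dwork \cite{Dw} gives
\[
F(t)/F(t^p)\is F_{p^s}(t)/F_{p^{s-1}}(t^p)\pmod{p^s}.
\]
When $p\is5\pmod{12}$ the coefficients of $F$ are still $p$-integral, but Dwork's hypotheses fail. It turns out that half of the congruence survives. With $F^{(1)}(t)=F(1/4,2/3,1/2|t)$ one has
\begin{equation}\label{half}
F(t)/F^{(1)}(t^p)\is F_{p^s}(t)/F^{(1)}_{p^{s-1}}(t^p)\pmod{p^{\lfloor s/2\rfloor}}.
\end{equation}
In both cases the exponent is determined by a count of lattice points, and this count makes sense for every homogeneous A-hypergeometric system with rational parameters.

Our starting point is the main theorem of Beukers and Vlasenko in \cite{BV2}. Let $f=\sum_{i=1}^Nv_i\bx^{\ba_i}$ have Newton polytope $\Delta$, and let $\mu\subset\Delta$ be \emph{open}, that is, the complement of a union of faces. Expanding $\bx^{\ba_j}/f$ at the monomial $v_i\bx^{\ba_i}$ and taking constant terms, for $\ba_i,\ba_j\in\mu$, they obtain a matrix $\Psi$ of A-hypergeometric series with truncations $\psi_m$. Theorem 5.3 of \cite{BV2} states that, with $\sigma(v_i)=v_i^p$,
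\begin{equation}\label{BV}
\Psi\,\sigma(\Psi)^{-1}\is\psi_m\,\sigma(\psi_{m/p})^{-1}\pmod{p^{\ord_p(m)}},
\end{equation}
together with a similar congruence for logarithmic derivatives. There are two restrictions. Every lattice point of $\mu$ has to be one of the $\ba_i$, and the parameters of the system are integers. Beukers \cite{Be} worked out one $2\times2$ case with a missing monomial, namely $f=x^3-x-t$.

We remove both restrictions. Let $\beta$ be a rational parameter vector, taken modulo the lattice spanned by the vectors $(1,\ba_i)$. Let $U(\beta)$ be the set of its representatives of least degree in the cone over $\mu$. A regular triangulation attaches a column of A-hypergeometric series to each point of $U(\beta)$. We call the point \emph{admissible} if it keeps the least possible degree under Dwork's dash operation. Any $r$ admissible points give an $r\times r$ matrix $\Psi$, and their dashes give a matrix $\Psi^{(1)}$. Our main result, Theorem~\ref{main}, says that
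\begin{equation}\label{intro}
\Psi\,\Gamma\,\sigma(\Psi^{(1)})^{-1}\is\psi_m\,\Gamma\,\sigma(\psi^{(1)}_{m/p})^{-1}\pmod{p^{\nu(\ord_p(m))}},
\end{equation}
where $\Gamma$ is a diagonal matrix made of values of the $p$-adic gamma function and
\[
\nu(s)=\#\{1\le j\le s:\ \#U(p^{-j}\beta)=r\}.
\]
For every system there is an explicit integer $D$ such that, for $p\is1\pmod D$, one may take all of $U(\beta)$ and $\nu(s)=s$. In the situation of \cite{BV2} one has $D=1$. Even there the theorem gives more than \eqref{BV}, because it holds for a $q$-deformation of $\Psi$ and for truncations of very general shape. When $\nu(s)<s$, the full modulus $p^s$ is restored by a congruence with more terms (Theorem~\ref{long}). The latter applies to the series of \cite{BV2} for every $f$ and every prime.

Section~\ref{sec:opt} contains converse statements for large primes. When $\mu$ is the interior of $\Delta$, the admissible columns are exactly the $p$-integral ones. Moreover, the congruences for the parameters $p^{-j}\beta$ all hold with the classical modulus $p^s$ if and only if the full matrices are $p$-integral and no column is left out. In particular, if the $(1,\ba_i)$ span the ambient lattice, the hypothesis on $\mu$ in \cite{BV2} is necessary for \eqref{BV} as it stands. In Section~\ref{sec:ex} we show that the exponent $\nu(s)$ in Theorem~\ref{main} is attained, for every $s$, by Gauss series. We do not claim that it is attained by each individual system.

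The proof does not use the Cartier operator. We deform factorials to $q$-factorials, prove the congruence at $p$-power roots of unity, and then put $q=1$. This idea is due to Kartik and Smirnov \cite{KS}, who applied it to vertex functions of $T^*Gr(k,n)$. To handle fractional exponents we use Koblitz's $q$-extension of the $p$-adic gamma function \cite{Ko}. The link between $p$-integrality and lattice points of minimal weight comes from Adolphson and Sperber \cite{AS1,AS2}, who also studied the matrix in \eqref{BV} in \cite{AS3}. Other generalizations of Dwork's congruences are in \cite{DRR,MV,VZ,Vl}. A different refinement, in which a special Frobenius lift doubles the exponent for certain scalar series, was conjectured in \cite{BV3} and is obtained for factorial ratios in \cite{Q}. Here the lift is always $v_i\mapsto v_i^p$.

\section{A-hypergeometric series}\label{sec:series}

Let $\ba_1,\ldots,\ba_N\in\Z^n$ be distinct points with convex hull $\Delta$, and let $A$ be the matrix with columns $\tilde\ba_i=(1,\ba_i)$. Put $M=A\Z^N$ and $L=\Z^N\cap\ker A$. The \emph{degree} of $\bu\in\R^{n+1}$ is its first coordinate. We write $|\be|=e_1+\cdots+e_N$, so that $\deg A\be=|\be|$. The $i$th unit vector is $\one_i$.

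Fix a non-empty open set $\mu\subset\Delta$, for example the relative interior $\Delta^\circ$, and let $C(\mu)=\{(t,t\bx):t>0,\ \bx\in\mu\}$. For $\bc\in\R_{\ge0}^N$ we have $A\bc\in C(\mu)$ exactly when the set $\{\ba_i:c_i>0\}$ is non-empty and lies in none of the removed faces. This condition depends only on the support of $\bc$, and
\begin{equation}\label{ideal}
C(\mu)+A\R_{\ge0}^N\subset C(\mu).
\end{equation}
A \emph{parameter} is a class $\beta\in A\Q^N/M$. The set $\beta\cap C(\mu)$ is non-empty. Let $d(\beta)$ be the least degree of its points. The points of this degree are called \emph{minimal}, and they form a finite set $U(\beta)$.

Fix also $\xi\in\R^N$ with coordinates linearly independent over $\Q$. For rational $\bu\in C(\mu)$ the polytope $\{\bc\in\R_{\ge0}^N:A\bc=\bu\}$ has rational vertices. Hence $\xi\cdot\bc$ attains its minimum there at a single point $\bc(\bu)$, which is rational. In other words, $\bc(\bu)$ gives the coordinates of $\bu$ in the regular triangulation defined by $\xi$.

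\begin{lemma}\label{lp}
Let $\bw\in U(\beta)$ and $\bc=\bc(\bw)$.
\begin{itemize}
\item[(i)] There is a linear form $\phi$ with $\phi(\tilde\ba_i)\le\xi_i$ for all $i$ and with equality whenever $c_i>0$. The $\tilde\ba_i$ for which equality holds are linearly independent.
\item[(ii)] If $\by\in\Q_{\ge0}^N$ has the same support as $\bc$, then $\bc(A\by)=\by$.
\item[(iii)] We have $\bc\in[0,1]^N$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\phi$ exists by duality in linear programming. A relation $\bl\in L$ supported where equality holds has $\xi\cdot\bl=0$, so $\bl=0$. In (ii), every $\bz\ge0$ with $A\bz=A\by$ satisfies $\xi\cdot\bz\ge\phi(A\by)=\xi\cdot\by$. Finally, if $c_i>1$ then $\bc-\one_i$ has the same support as $\bc$. So $\bw-\tilde\ba_i\in C(\mu)$, which contradicts minimality.
\end{proof}

For $y-x\in\Z_{\ge0}$ put
\[
\langle y:x\rangle=(x+1)(x+2)\cdots y,\qquad \langle x:y\rangle=\langle y:x\rangle^{-1},
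\]
provided that no factor is zero. For vectors we take the product over the coordinates. For rational $\bc\in[0,1]^N$ let
\[
E(\bc)=\{\be\in-\bc+\Z^N:\ e_i\ge0\text{ if }c_i=0,\quad e_i<0\text{ if }c_i=1\}.
\]
Then $\langle-\bc:\be\rangle$ is defined for $\be\in E(\bc)$, and $-\bc$ is the only point of $E(\bc)$ in $[-1,0]^N$. For $\bw\in U(\beta)$, $\bc=\bc(\bw)$ and $\bu\in\beta\cap C(\mu)$ we define
\begin{equation}\label{series}
\Psi_{\bu,\bw}=\sum_{\be\in E(\bc),\ A\be=-\bu}\langle-\bc:\be\rangle\,\bv^{\be}.
\end{equation}
These are normalized $\Gamma$-series in the sense of \cite{GKZ}.

\begin{lemma}
We have $\partial\Psi_{\bu,\bw}/\partial v_i=\Psi_{\bu+\tilde\ba_i,\bw}$. Hence $\Psi_{\bu,\bw}$ is a formal solution of the A-hypergeometric system with parameter vector $-\bu$.
\end{lemma}

\begin{proof}
The condition `$e_i<0$ if $c_i=1$' in \eqref{series} follows from the other conditions. Indeed, suppose $c_i=1$ and $e_i\ge0$. Then $\bc+t\be-\one_i\ge0$ for small $t>0$. So $\bw-\tilde\ba_i=t\bu+A(\bc+t\be-\one_i)$ lies in $C(\mu)$, which is impossible. It follows that $\be\mapsto\be-\one_i$ is a bijection from the exponents of $\Psi_{\bu,\bw}$ with $e_i\ne0$ to the exponents of $\Psi_{\bu+\tilde\ba_i,\bw}$. Since $e_i\langle-\bc:\be\rangle=\langle-\bc:\be-\one_i\rangle$, the formula follows. It implies the box equations, while the Euler equations say that $A\be=-\bu$.
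\end{proof}

We call $\xi\cdot\be$ the \emph{weight} of $\bv^\be$. For a ring $R$, let $\sS(R)$ be the ring of formal sums $\sum_{\be\in\Q^N}b_\be\bv^\be$, $b_\be\in R$, having finitely many terms of weight below any given bound. A square matrix over $\sS(R)$ which differs from the identity by terms of positive weight is invertible. Congruences in $\sS(R)$ are meant coefficientwise.

\begin{lemma}\label{leading}
For $\bu,\bw\in U(\beta)$ we have $\Psi_{\bu,\bw}\in\sS(\Q)$ and
\[
\bv^{\bc(\bu)}\Psi_{\bu,\bw}=\delta_{\bu,\bw}+(\text{terms of positive weight}).
\]
\end{lemma}

\begin{proof}
Take the form $\phi$ of Lemma~\ref{lp} for $\bw$ and put $\eta_i=\xi_i-\phi(\tilde\ba_i)\ge0$. For an exponent $\be$ in \eqref{series} we have $A(\be+\bc(\bu))=0$, so
\[
\xi\cdot(\be+\bc(\bu))=\sum_i\eta_i\,(e_i+c_i(\bu)).
\]
If $\eta_i>0$ then $c_i(\bw)=0$ and $e_i\in\Z_{\ge0}$. Thus the weight is non-negative. A bound on the weight bounds these $e_i$, and they determine the other coordinates by Lemma~\ref{lp}(i). The weight is zero only for $\be=-\bc(\bu)$, and this vector lies in $E(\bc(\bw))$ exactly when $\bu=\bw$.
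\end{proof}

Now let $p$ be a prime not dividing the order of $\beta$. Let $\beta_j$ be the multiple of $\beta$ with $p^j\beta_j=\beta$, and put
\[
U_j=U(\beta_j),\qquad d_j=d(\beta_j)\in\Q\cap\Z_p,\qquad h_j=\#U_j.
\]
These sequences are periodic. Define the digit shift $\tau:\Z_p\to\Z_p$ by $x-p\,\tau x\in\{0,\ldots,p-1\}$, and apply it to vectors coordinatewise. The iterates of Dwork's dash operation are $c^{(j)}=-\tau^j(-c)$. For $p\nmid D$ the dash permutes the set $\{0,1/D,\ldots,1\}$. It fixes $0$ and $1$, and acts on the other elements as multiplication by $p^{-1}$ modulo $\Z$. For $p$-integral $\bc\in[0,1]^N$ we therefore have
\begin{equation}\label{shift}
E(\bc)=\tau^{-j}E(\bc^{(j)}).
\end{equation}
If $\bw\in U_0$ and $\bc=\bc(\bw)$ is $p$-integral, we put $\bw^{(j)}=A\bc^{(j)}$. This point lies in $C(\mu)$. Its class has order prime to $p$ and $p^j\bw^{(j)}\in\beta$, so $\bw^{(j)}\in\beta_j$. By Lemma~\ref{lp}(ii) we have $\bc(\bw^{(j)})=\bc^{(j)}$.

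\begin{definition}
A point $\bw\in U_0$ is \emph{admissible} if $\bc(\bw)$ is $p$-integral and $\bw^{(j)}\in U_j$ for all $j\ge0$.
\end{definition}

This is a finite condition, and it depends only on the class of $p$ modulo the common denominator of $\bc(\bw)$. If $\bw$ is admissible, then $\bw^{(j)}$ is admissible for $\beta_j$.

\section{Factorials}

Let $\sO=\Z_p[[q-1]]$, with maximal ideal $\fm=(p,q-1)$. Let $\sigma$ be the endomorphism of $\sS(\sO)$ given by $q\mapsto q^p$ and $\bv^\be\mapsto\bv^{p\be}$. For $x\in\Z_p$ the element $[x]=(q^x-1)/(q-1)\in\sO$ depends continuously on $x$, and it is a unit when $x$ is a unit. For $j\ge1$ put $\Phi_j=\sigma^{j-1}([p])$. This is the cyclotomic polynomial of order $p^j$. Since $\sO/\Phi_j\sO\cong\Z_p[\zeta_{p^j}]$, the $\Phi_j$ are pairwise non-associate prime elements of $\sO$. We have
\[
\Phi_j|_{q=1}=p,\qquad [px]=\Phi_1\,\sigma([x]),\qquad [p^s]=\Phi_1\cdots\Phi_s.
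\]
Put $g(x)=-[x]$ for $x\in\Z_p^\times$ and $g(x)=-1$ for $x\in p\Z_p$. Up to normalization, the function in the next lemma is the one introduced in \cite{Ko}.

\begin{lemma}\label{gamma}
There is a continuous function $G:\Z_p\to\sO^\times$ with $G(0)=1$ and $G(x)=g(x)G(x-1)$. Write $G(\be)=\prod_iG(e_i)$. If $j\ge1$ and $\be,\tilde\be\in\Z_p^N$ satisfy $\be\is\tilde\be\pmod{p^j}$ and $|\be|=|\tilde\be|$, then $G(\be)\is G(\tilde\be)\pmod{\Phi_j}$.
\end{lemma}

\begin{proof}
The recursion defines $G$ on $\Z$. Modulo $\fm^t$ the function $g$ has a period $p^a$ with $a\ge1$. By Wilson's theorem its product over a period is $1$ modulo $\fm$, so this product has $p$-power order modulo $\fm^t$. Hence $G$ modulo $\fm^t$ also has a period which is a power of $p$. Therefore $G$ extends continuously to $\Z_p$.

Modulo $\Phi_j$ the function $g$ has period $p^j$. This gives $G(x+p^jy)\is G(x)G(p^jy)$ for $x,y\in\Z$. The same holds for $x,y\in\Z_p$, because ideals of $\sO$ are closed. Writing $\tilde\be=\be+p^j\by$, we get $G(\tilde\be)\is G(\be)G(p^j|\by|)=G(\be)$.
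\end{proof}

At $q=1$ we have $G(x)=-\Gamma_p(x+1)$, where $\Gamma_p$ is Morita's gamma function. Define $\langle y:x\rangle_q$, in the fraction field of $\sO$, by replacing each factor $z$ of $\langle y:x\rangle$ with $[z]$.

\begin{proposition}\label{factor}
Let $\bw\in U_0$ and suppose that $\bc=\bc(\bw)$ is $p$-integral. Let $\be\in E(\bc)$ with $-A\be\in U_0$. Then $\bu_j=-A\tau^j\be$ lies in $\beta_j\cap C(\mu)$ for every $j$. With $\lambda_j=\deg\bu_j-\deg\bw^{(j)}$ we have
\begin{equation}\label{product}
\langle-\bc:\be\rangle_q=(-1)^{\lambda_j}\prod_{l=0}^{j-1}\left((-\Phi_{l+1})^{\lambda_{l+1}}\,\sigma^l\Bigl(\frac{G(-\bc^{(l)})}{G(\tau^l\be)}\Bigr)\right)\cdot\sigma^j\bigl(\langle-\bc^{(j)}:\tau^j\be\rangle_q\bigr).
\end{equation}
Almost all $\lambda_j$ are zero, and
\begin{equation}\label{valuation}
\langle-\bc:\be\rangle_q\in\sO^\times\prod_{j\ge1}\Phi_j^{\lambda_j},\qquad \ord_p\langle-\bc:\be\rangle=\sum_{j\ge1}\lambda_j.
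\end{equation}
If $\bw$ is admissible then $\lambda_j\ge0$, with equality exactly when $\bu_j\in U_j$.
\end{proposition}

\begin{proof}
By \eqref{shift} we have $\bu_j\in\beta_j$. Write $\be=\bk+p^j\tau^j\be$ with $0\le k_i<p^j$. Then $p^j\bu_j=\bu_0+A\bk$, so $\bu_j\in C(\mu)$ by \eqref{ideal}. This also proves the last assertion.

The multiples of $p$ among $x+1,\ldots,y$ are the numbers $pz$ with $z=\tau x+1,\ldots,\tau y$. Hence
\[
\langle y:x\rangle_q=(-1)^{y-x}\,\frac{G(y)}{G(x)}\,\Phi_1^{\tau y-\tau x}\,\sigma(\langle\tau y:\tau x\rangle_q)
\]
for $y\ge x$, and by inversion also for $y<x$. Multiply over the coordinates and iterate $j$ times. Since $\lambda_l=|\tau^l(-\bc)|-|\tau^l\be|$ and $\lambda_0=0$, the result is \eqref{product}. For large $j$ no factor of $\langle-\bc:\be\rangle$ is divisible by $p^j$, which means that $\tau^j\be=-\bc^{(j)}$. This gives \eqref{valuation}.
\end{proof}

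\section{Truncations}

Fix a non-empty set $J\subset U_0$ of admissible points and let $r=\#J$. The set $J_j=\{\bw^{(j)}:\bw\in J\}\subset U_j$ also has $r$ elements, so $h_j\ge r$.

For a subset $X\subset\Z_p^N$ let $\widehat\Psi^{(j)}[X]$ be the $h_j\times r$ matrix with entries
\[
\sum_{\be\in X\cap E(\bc(\bw)^{(j)}),\ A\be=-\bu}\langle-\bc(\bw)^{(j)}:\be\rangle_q\,\bv^\be\qquad(\bu\in U_j,\ \bw\in J).
\]
These entries lie in $\sS(\sO)$ by Proposition~\ref{factor}. Let $\Psi^{(j)}[X]$ be the square submatrix with rows in $J_j$, ordered like the columns. We omit $[X]$ when $X=\Z_p^N$, and we omit the superscript when $j=0$. Thus at $q=1$ the matrix $\Psi$ consists of the series \eqref{series} with $\bu,\bw\in J$.

\begin{definition}
A set $X\subset\Z_p^N$ has \emph{depth} $s$ if it is the inverse image of some set under $\tau^s$. It is \emph{pointed} if it contains $-\bc(\bw)$ for all $\bw\in J$.
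\end{definition}

If $X$ has depth $s$ and $j\le s$, then $\tau^jX$ has depth $s-j$ and $X=\tau^{-j}\tau^jX$. If $X$ is pointed, then all $\Psi^{(j)}[\tau^jX]$ are invertible over $\sS(\sO)$ by Lemma~\ref{leading}. The basic example is
\[
X_m=\{\be\in\Z_p^N:\ -m\le e_i<m\text{ for all }i\text{ with }e_i\in\Z\}\qquad(m\ge1).
\]
It is pointed, and it has depth $\ord_p(m)$ because $X_{pm}=\tau^{-1}X_m$. We write $\psi_m^{(j)}=\Psi^{(j)}[X_m]$. The entries of this matrix are finite sums, since the integral coordinates of an exponent determine the others by Lemma~\ref{lp}(i).

We now introduce the matrices which play the part of Hasse--Witt matrices. Let $j\ge1$, $\bu\in U_0$ and $\bz\in U_j$, and consider the vectors
\begin{equation}\label{digits}
\bk\in\{0,\ldots,p^j-1\}^N\quad\text{with}\quad A\bk=p^j\bz-\bu.
\end{equation}
For $0\le l\le j$ the point
\[
\bu_l=p^{j-l}\bz-A\tau^l\bk=p^{-l}\bigl(\bu+A(\bk-p^l\tau^l\bk)\bigr)
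\]
lies in $\beta_l\cap C(\mu)$. Put $\bk^*=\bk-p^jd_j\one_1$, so that $|\bk^*|=-d_0$, and define
\begin{equation}\label{b}
b(\bk)=\prod_{l=0}^{j-1}\frac{(-\Phi_{l+1})^{\deg\bu_{l+1}-d_{l+1}}}{\sigma^l(G(\tau^l\bk^*))}\in\sO.
\end{equation}
Let $B_{0,j}$ be the $h_0\times h_j$ matrix whose $(\bu,\bz)$ entry is the polynomial $\sum b(\bk)\bv^\bk$, summed over \eqref{digits}. For $l<j$ let $B_{l,j}$ be the image under $\sigma^l$ of the matrix $B_{0,j-l}$ of the parameter $\beta_l$. Let $B_{j,j}$ be the identity matrix. Finally, put
\[
\Gamma_{(j)}=\mathrm{diag}\Bigl(\prod_{l=0}^{j-1}\sigma^l\bigl(G(-\bc(\bw)^{(l)})\bigr)^{-1}\Bigr)_{\bw\in J},\qquad\Gamma=\Gamma_{(1)}.
\]
The following is a matrix form of the $q$-Lucas theorem.

\begin{proposition}\label{lucas}
Let $X$ have depth $s$, and put $Y_l=\sigma^l(\widehat\Psi^{(l)}[\tau^lX])\,\Gamma_{(l)}^{-1}$ for $0\le l\le s$. For $j\ge1$ and $0\le l\le j$ we have
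\begin{align}
Y_l&\is B_{l,j}\,Y_j\pmod{\Phi_j}\qquad\text{if }j\le s,\label{lucas1}\\
B_{l,t}&\is B_{l,j}\,B_{j,t}\pmod{\Phi_j}\qquad\text{if }j\le t.\label{lucas2}
\end{align}
\end{proposition}

\begin{proof}
The case $l=j$ is trivial. The case $0<l<j$ follows by applying $\sigma^l$ to the case $l=0$ for the data $\beta_l$, $J_l$, $\tau^lX$. So it suffices to treat $Y_0$ and $B_{0,t}$.

We first observe that $b(\bk)$ does not change modulo $\Phi_j$ if $\bk^*$ in \eqref{b} is replaced by any $\be\in\Z_p^N$ with $\be\is\bk\pmod{p^j}$ and $|\be|=-d_0$. Indeed, for $l<j$ the vectors $\tau^l\be$ and $\tau^l\bk^*$ are congruent modulo $p^{j-l}$ and have the same sum. So Lemma~\ref{gamma} applies, and $\sigma^l(\Phi_{j-l})=\Phi_j$.

Consider the $(\bu,\bw)$ entry of $Y_0$ and let $\bc=\bc(\bw)$. By \eqref{shift} its exponents are exactly the vectors $\be=\bk+p^j\by$ with
\[
\bk\in\{0,\ldots,p^j-1\}^N,\qquad\by\in\tau^jX\cap E(\bc^{(j)}),\qquad A\bk=p^j\bz-\bu,\quad\text{where }\bz=-A\by.
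\]
If $\bz\notin U_j$ then $\lambda_j>0$, and the coefficient of $\bv^\be$ is divisible by $\Phi_j$ by Proposition~\ref{factor}. If $\bz\in U_j$ then $\lambda_j=0$, and \eqref{product} together with our observation gives
\[
\langle-\bc:\be\rangle_q\,\bv^\be\is b(\bk)\bv^\bk\cdot\sigma^j\bigl(\langle-\bc^{(j)}:\by\rangle_q\,\bv^\by\bigr)\cdot\prod_{l=0}^{j-1}\sigma^l\bigl(G(-\bc^{(l)})\bigr)\pmod{\Phi_j}.
\]
Summation over $\bz$, $\bk$ and $\by$ proves \eqref{lucas1}.

For \eqref{lucas2} we may assume $j<t$. Write an exponent of $B_{0,t}$ as $\bk=\bk_0+p^j\bk_1$ with $\bk_1=\tau^j\bk$. If $\bu_j\notin U_j$, then $\Phi_j$ divides $b(\bk)$. The exponents with $\bu_j\in U_j$ correspond bijectively to the pairs $(\bk_0,\bk_1)$ occurring in the same entry of $B_{0,j}B_{j,t}$. For these, the first $j$ factors of $b(\bk)$ give $b(\bk_0)$ modulo $\Phi_j$, by the observation with $\be=\bk^*$. The remaining factors give $\sigma^j(b(\bk_1))$, formed for the parameter $\beta_j$, because $\tau^j\bk^*=\bk_1^*$.
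\end{proof}

\section{Congruences}

The data $A$, $\mu$, $\beta$ and $\xi$ are arbitrary. The prime $p$ is only required not to divide the order of $\beta$, and $p=2$ is allowed.

\begin{theorem}\label{main}
Let $J\subset U(\beta)$ be a set of $r\ge1$ admissible points. Let $X$ be a pointed set of depth $s\ge1$, and let $\nu(s)$ be the number of $j\in\{1,\ldots,s\}$ with $h_j=r$. Then
\begin{equation}\label{dwork}
\Psi\,\Gamma\,\sigma(\Psi^{(1)})^{-1}\is\Psi[X]\,\Gamma\,\sigma(\Psi^{(1)}[\tau X])^{-1}
\end{equation}
modulo the product of the $\Phi_j$ with $1\le j\le s$ and $h_j=r$.

In particular, at $q=1$ the congruence \eqref{dwork} holds modulo $p^{\nu(s)}$, with
\[
\Gamma=(-1)^N\mathrm{diag}\Bigl(\prod_{i=1}^N\Gamma_p(1-c_i(\bw))^{-1}\Bigr)_{\bw\in J}.
\]
At $q=1$ we also have, for each of the derivations $\delta=v_i\frac{\partial}{\partial v_i}$,
\begin{equation}\label{dwork-delta}
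\delta(\Psi)\,\Psi^{-1}\is\delta(\Psi[X])\,\Psi[X]^{-1}\pmod{p^{\nu(s)}}.
\end{equation}
\end{theorem}

The choice $X=X_m$ gives \eqref{intro}.

\begin{proof}
Let $Y_l$ be as in Proposition~\ref{lucas}, and let $Z_l$ be the same matrix for the set $\Z_p^N$. A bar will denote restriction to the rows in $J_l$. All $\bar Y_l$ and $\bar Z_l$ are invertible.

Suppose that $1\le j\le s$ and $h_j=r$. Then $J_j=U_j$, so $Z_j$ itself is invertible. For $l=0,1$ we have $Y_l\is B_{l,j}Y_j$ and $Z_l\is B_{l,j}Z_j$ modulo $\Phi_j$. Hence $Y_l\is Z_lZ_j^{-1}Y_j$, and therefore
\[
\bar Z_0^{-1}\bar Y_0\is Z_j^{-1}Y_j\is\bar Z_1^{-1}\bar Y_1\pmod{\Phi_j}.
\]
The outer terms do not involve $j$. Since the $\Phi_j$ are non-associate primes, these terms are congruent modulo the product in the theorem. With $T=\Psi^{-1}\Psi[X]$ and $T_1=(\Psi^{(1)})^{-1}\Psi^{(1)}[\tau X]$ this reads
\begin{equation}\label{T}
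T\is\Gamma\,\sigma(T_1)\,\Gamma^{-1}.
\end{equation}
Multiplying by $\Psi$ on the left and by $\Gamma\sigma(\Psi^{(1)}[\tau X])^{-1}$ on the right, we get \eqref{dwork}.

Now put $q=1$. We show by induction on $s$, for all parameters at once, that $\delta(T)\is0\pmod{p^{\nu(s)}}$. For $s=0$ there is nothing to prove. The induction hypothesis for $\beta_1$, $J_1$, $\tau X$ says that $\delta(T_1)$ is divisible by $p^{\nu'}$, where $\nu'=\#\{2\le j\le s:h_j=r\}\ge\nu(s)-1$. Since $\delta\sigma=p\sigma\delta$, the claim follows from \eqref{T}. Applying $\delta$ to $\Psi[X]=\Psi T$ gives \eqref{dwork-delta}.
\end{proof}

\begin{corollary}\label{split}
Let $D$ be a common denominator of the vectors $\bc(\bw)$, $\bw\in U(\beta)$. Let $p\is1\pmod D$ and $q=1$. Then the full matrix $\Psi=(\Psi_{\bu,\bw})_{\bu,\bw\in U(\beta)}$ has $p$-integral coefficients, and for all $m$ divisible by $p$ we have
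\[
\Psi\,\Gamma\,\sigma(\Psi)^{-1}\is\psi_m\,\Gamma\,\sigma(\psi_{m/p})^{-1},\qquad\delta(\Psi)\Psi^{-1}\is\delta(\psi_m)\psi_m^{-1}\pmod{p^{\ord_p(m)}}.
\]
\end{corollary}

\begin{proof}
The dash fixes every $\bc(\bw)$, and $\beta_j=\beta$. So we may take $J=U(\beta)$, and then $\nu(s)=s$.
\end{proof}

Let us see how the theorem of Beukers and Vlasenko fits in. Take $\beta=0$ and suppose that some $\ba_i$ lies in $\mu$, so that $d(0)=1$. Choose $\xi$ close to $(\|\ba_i\|^2)_i$. By strict convexity $\bc(\tilde\ba_i)=\one_i$. So the points $\tilde\ba_i$ with $\ba_i\in\mu$ are admissible for every $p$, and on them $\Gamma$ is a scalar. The series $\Psi_{\tilde\ba_j,\tilde\ba_i}$ is the constant term of
\[
\frac{\bx^{\ba_j}}{v_i\bx^{\ba_i}}\sum_{k\ge0}\Bigl(1-\frac{f}{v_i\bx^{\ba_i}}\Bigr)^k,
\]
where $k=-1-e_i$, and the set $X_m$ selects the terms with $k<m$. These are the constant terms which define $\Psi$ and $\psi_m$ in \cite[\S5]{BV2}. If all lattice points of $\mu$ are among the $\ba_i$, then $D=1$ and Corollary~\ref{split} becomes \cite[Theorem 5.3]{BV2}.

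In general, as soon as $h_j=r$ for one $j$, the exponent $\nu(s)$ grows linearly in $s$. At $q=1$ the left hand sides of \eqref{dwork} and \eqref{dwork-delta} are then $p$-adic limits of matrices of rational functions. Indeed, for $X=X_m$ the fractional powers on the right cancel, because $p\bc^{(1)}-\bc\in\Z^N$.

If $h_j>r$ for all $j$, then Theorem~\ref{main} is empty. The next congruence has the full modulus in all cases. The recursion in its proof is modelled on those in \cite{MV,Vl}.

\begin{theorem}\label{long}
There are $h_0\times h_l$ matrices $C_l$, $l\ge1$, with entries in $[p^{l-1}]\sO[v_1,\ldots,v_N]$ and depending only on $A,\mu,\beta,p$, with the following property. For every non-empty set $J$ of admissible points and every $X$ of depth $s\ge1$,
\[
\widehat\Psi[X]\is\sum_{l=1}^sC_l\;\sigma^l\bigl(\widehat\Psi^{(l)}[\tau^lX]\bigr)\,\Gamma_{(l)}^{-1}\pmod{[p^s]}.
\]
At $q=1$ this is a congruence modulo $p^s$ in which $C_l$ is divisible by $p^{l-1}$.
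\end{theorem}

\begin{proof}
Define $C_1,C_2,\ldots$ recursively by $B_{0,t}=\sum_{l=1}^tC_lB_{l,t}$. We show by induction on $t$ that $\Phi_j$ divides $C_t$ for $1\le j<t$. By the induction hypothesis the terms with $j<l<t$ vanish modulo $\Phi_j$. So \eqref{lucas2} gives
\[
C_t\is B_{0,t}-\sum_{l=1}^jC_lB_{l,t}\is\Bigl(B_{0,j}-\sum_{l=1}^jC_lB_{l,j}\Bigr)B_{j,t}=0\pmod{\Phi_j}.
\]
In the same way \eqref{lucas1} gives, for every $1\le j\le s$,
\[
Y_0-\sum_{l=1}^sC_lY_l\is\Bigl(B_{0,j}-\sum_{l=1}^jC_lB_{l,j}\Bigr)Y_j=0\pmod{\Phi_j}.\qedhere
\]
\end{proof}

\section{Optimality}\label{sec:opt}

From now on $q=1$. A prime is called \emph{large} if it exceeds a bound depending only on $A,\mu,\beta,\xi$. The multiples of $\beta$ have finitely many minimal points $\bw$ in all, so for large $p$ every $\bc(\bw)$ is $p$-integral.

\begin{lemma}\label{connect}
Let $\mu=\Delta^\circ$ and let $p$ be large. For all $j\ge0$, $\bu\in U_j$ and $\bz\in U_{j+1}$ there is a vector $\bk\in\{0,\ldots,p-1\}^N$ with $A\bk=p\bz-\bu$.
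\end{lemma}

\begin{proof}
Write $\bz=A\by$ with all $y_i>0$. The equation $A\bk=p\bz-\bu$ has the real solution $p\by-\bc(\bu)$. It also has an integral solution, since $p\bz-\bu\in M$. As $L$ spans $\ker A$, there is an integral solution $\bk$ whose distance from $p\by-\bc(\bu)$ is bounded in terms of $A$. For large $p$ it is non-negative. If $k_i\ge p$ for some $i$, then $p(\bz-\tilde\ba_i)=\bu+A(\bk-p\one_i)\in C(\mu)$, which contradicts the minimality of $\bz$.
\end{proof}

Part (i) of the next theorem is a variant of the integrality criteria in \cite{AS1,AS2}.

\begin{theorem}\label{converse}
Let $\mu=\Delta^\circ$ and let $p$ be large.
\begin{itemize}
\item[(i)] If $\bw\in U_0$ is not admissible, then the coefficients of $\Psi_{\bw,\bw}$ are $p$-adically unbounded.
\item[(ii)] If $J$ is a set of $r\ge1$ admissible points and $h_1>r$, then \eqref{dwork} fails modulo $p$ for the pointed set $X=\tau^{-1}\{-\bc(\bw)^{(1)}:\bw\in J\}$ of depth $1$.
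\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\bc=\bc(\bw)$, let $\pi$ be a period of the sequence $\bc^{(j)}$, and let $s$ be a multiple of $\pi$. Choose $\bu_j\in U_j$ for $0\le j\le s$ with $\bu_0=\bu_s=\bw$. Lemma~\ref{connect} gives digit vectors $\bk_j$ with $A\bk_j=p\bu_{j+1}-\bu_j$. Then $\be=\sum_{j<s}p^j\bk_j-p^s\bc$ is an exponent of $\Psi_{\bw,\bw}$, and $-A\tau^j\be=\bu_j$ for $j\le s$. By \eqref{valuation} its coefficient has order
\[
\sum_{j=1}^s(d_j-\deg\bw^{(j)})\le-s/\pi.
\]

(ii) The matrix $\Psi^{(1)}[\tau X]$ is diagonal with entries $\bv^{-\bc(\bw)^{(1)}}$. So \eqref{dwork} would give
\[
\Psi\,\Gamma\is\Psi[X]\,\Gamma\,\mathrm{diag}\bigl(\bv^{p\bc(\bw)^{(1)}}\bigr)\,\sigma(\Psi^{(1)})\pmod p.
\]
Every exponent $\be$ on the right has the form $\bk+p\by$, where $\bk\in\{0,\ldots,p-1\}^N$ and $\by$ is an exponent of $\Psi^{(1)}$. Hence $-A\tau\be\in J_1$. Now take $\bw\in J$ and $\bz\in U_1\setminus J_1$. Choose digit vectors with $A\bk_0=p\bz-\bw$ and $A\bk_1=p\bw^{(2)}-\bz$. Then $\be=\bk_0+p\bk_1-p^2\bc(\bw)^{(2)}$ is an exponent of $\Psi_{\bw,\bw}$ with $-A\tau\be=\bz$. All its $\lambda_j$ vanish, so its coefficient is a unit. This is a contradiction.
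\end{proof}

\begin{corollary}\label{iff}
For $\mu=\Delta^\circ$ and large $p$ the following are equivalent.
\begin{itemize}
\item[(a)] The series $\Psi_{\bu,\bw}$ with $\bu,\bw\in U_j$ have $p$-integral coefficients for all $j$.
\item[(b)] All points of $U_0$ are admissible, and $h_j=h_0$ for all $j$.
\item[(c)] There is a non-empty set $J$ of admissible points such that, for each pair $(\beta_j,J_j)$, the congruence \eqref{dwork} holds modulo $p^s$ for all $s\ge1$ and all pointed $X$ of depth $s$.
\item[(d)] The same as {\rm(c)}, for $s=1$ only.
\end{itemize}
The only possible set in {\rm(c)} and {\rm(d)} is $J=U_0$.
\end{corollary}

\begin{proof}
Under (a) all points of all $U_j$ are admissible, by Theorem~\ref{converse}(i). So the periodic sequence $h_j$ is non-decreasing, which gives (b). Condition (b) implies (a) by Proposition~\ref{factor}, and it implies (c) by Theorem~\ref{main}. Clearly (c) implies (d). Under (d), Theorem~\ref{converse}(ii) gives $h_j=r$ for all $j\ge1$, hence also for $j=0$. So $J=U_0$ and (b) holds.
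\end{proof}

For the matrix of \cite{BV2}, the set $X$ in Theorem~\ref{converse}(ii) gives the truncations $\psi_p$ and $\psi_1$. Suppose that $M=\Z^{n+1}$ and that some, but not all, interior lattice points of $\Delta$ are among the $\ba_i$. It follows that \eqref{BV} with $\mu=\Delta^\circ$ and $m=p$ is false for every large prime.

Next we show that, apart from degenerate cases, the exponent $s$ cannot be exceeded. Here $\mu$ is arbitrary.

\begin{proposition}\label{upper}
Let $\bw\in U_0$, $\bc=\bc(\bw)$ and $\bl\in L$ with $-\bc+\bl\in E(\bc)$. Suppose that the numbers $b_k=\langle-\bc:-\bc+k\bl\rangle$, $k\ge0$, do not form a geometric progression. Then for all but finitely many $p$, all sets $J\ni\bw$ of admissible points and all $s\ge1$, there is a pointed set of depth $s$ for which \eqref{dwork} fails modulo $p^{s+1}$.
\end{proposition}

\begin{proof}
We have $b_{k+1}/b_k=R(k)$ for a non-constant $R\in\Q(x)$ without zeros or poles in $\Z_{\ge0}$. Fix $k\ge0$ with $R'(k)\ne0$. For almost all $p$, Taylor expansion gives
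\begin{equation}\label{taylor}
R(k+p^s)\not\is R(k)\pmod{p^{s+1}}\qquad(s\ge1).
\end{equation}
For almost all $p$ we also have $\tau(-\bc^{(j)}+t\bl)=-\bc^{(j+1)}$ for all $j$ and $0\le t\le k+1$, because the factors of $\langle-\bc^{(j)}:-\bc^{(j)}+t\bl\rangle$ belong to a fixed finite set of non-zero rationals. By \eqref{valuation}, the numbers $b_t$ and $b_{p^s+t}$ are then units for $t=k,k+1$. Moreover, for these $t$ the vector $-\bc+(p^s+t)\bl$ lies in $X=\tau^{-s}\{-\bc^{(s)}+\bl\}$.

The complement of $X$ is pointed of depth $s$. If \eqref{dwork} held for it modulo $p^{s+1}$, then so would \eqref{T}. Subtracting from the identity matrix, we would get
\begin{equation}\label{block}
\Psi[X]\,\Gamma\is\Psi\,\Gamma\,\sigma(T_1)\pmod{p^{s+1}},\qquad T_1=(\Psi^{(1)})^{-1}\Psi^{(1)}[\tau X].
\end{equation}
Let $\eta$ be the least positive weight that occurs in Lemma~\ref{leading} for any multiple of $\beta$. Since $\tau X\subset p^{s-1}\bl+E(\bc^{(1)})$, that lemma shows that the $(\bz,\bw)$ entry of $T_1$ is
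\[
\bv^{p^{s-1}\bl}\bigl(\kappa\,\delta_{\bz,\bw}+\text{terms of weight}\ge\eta\bigr)
\]
for some $\kappa\in\Z_p$. Assume that $p\eta>(k+1)\,\xi\cdot\bl$, and compare the coefficients of $\bv^{-\bc+(p^s+t)\bl}$ in the $(\bw,\bw)$ entry of \eqref{block}. We find $b_{p^s+t}\is\kappa b_t\pmod{p^{s+1}}$ for $t=k,k+1$. This contradicts \eqref{taylor}.
\end{proof}

In the setting of \cite{BV2} the hypothesis holds for every non-zero $\bl$ as above, because $R$ then has a pole at $-1$.

\section{Examples}\label{sec:ex}

We begin with the one-variable series
\[
F(t)=\sum_{k\ge0}f_kt^k,\qquad f_k=\frac{(\alpha_1)_k\cdots(\alpha_d)_k}{(\gamma_1)_k\cdots(\gamma_d)_k}.
\]
Here $d\ge2$, the prime $p$ is odd, the parameters are $p$-integral rationals in $(0,1]$, and $\gamma_d=1$. Let $F^{(1)}$ be the series with dashed parameters. The numbers $\alpha_i^{(j)},\gamma_i^{(j)}$ cut $(0,1)$ into open intervals, and on each of them the function
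\[
z_j(x)=\#\{i:\alpha_i^{(j)}<x\}-\#\{i:\gamma_i^{(j)}<x\}
\]
is constant.

\begin{corollary}\label{onevar}
Suppose that $z_j\ge0$ for all $j$. Let $\nu(s)$ be the number of $j\in\{1,\ldots,s\}$ for which $z_j$ vanishes on the first interval only. Then for all $m$ divisible by $p$ we have
\[
F(t)/F^{(1)}(t^p)\is F_m(t)/F^{(1)}_{m/p}(t^p)\pmod{p^{\nu(\ord_p(m))}}.
\]
\end{corollary}

\begin{proof}
Take $N=2d$ points with $L=\Z\bl$, where $\bl=(-1,\ldots,-1,1,\ldots,1)$. Let $\mu=\Delta^\circ$ and $\xi\cdot\bl>0$. Put
\[
\bc=(\alpha_1,\ldots,\alpha_d,1-\gamma_1,\ldots,1-\gamma_d),\qquad\bw=A\bc,\qquad\beta=\bw+M.
\]
Since $c_N=0$, we have $\bc(\bw)=\bc$.

For $\by\in\Z^N$ the point $A(\bc^{(j)}+\by)$ lies in $C(\mu)$ exactly when all coordinates of $\bc^{(j)}+\by+x\bl$ are positive for some real $x$. After changing $\by$ by a multiple of $\bl$ we may assume that $x$ lies in one of our intervals. For such $x$ the smallest solution $\by$ has $y_i=1$ if $\alpha_i^{(j)}<x$, has $y_{d+i}=-1$ if $\gamma_i^{(j)}<x$, and is zero elsewhere. Thus $|\by|=z_j(x)$. Different intervals give different points, since $y_N=0$, and the first interval gives $\bw^{(j)}$. So $\bw$ is minimal and admissible, and $h_j$ is the number of intervals on which $z_j=0$.

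Finally $\Psi_{\bw,\bw}=\bv^{-\bc}F(t)$ with $t=(-1)^d\bv^{\bl}$. Apply Theorem~\ref{main} with $J=\{\bw\}$ and $X=\{\be:e_N\in\{0,\ldots,m-1\}\}$.
\end{proof}

The case $\nu(s)=s$ of this corollary is essentially Dwork's theorem \cite{Dw}; see also \cite{DRR}. Now let $d=2$, let $\alpha_1,\alpha_2$ and $\gamma=\gamma_1$ be distinct numbers in $(0,1)$, and let $D$ be their common denominator. The hypothesis says that $\gamma^{(j)}$ is never the smallest of $\alpha_1^{(j)},\alpha_2^{(j)},\gamma^{(j)}$, and $\nu(s)$ counts how often it is the largest. This gives \eqref{half}.

\begin{proposition}\label{gauss}
In this situation let $p>D$. For every $s\ge1$ there is a pointed set of depth $s$ for which \eqref{dwork} fails modulo $p^{\nu(s)+1}$.
\end{proposition}

\begin{proof}
For $x\in\{\alpha_1,\alpha_2,\gamma,1\}$ the least $k\ge0$ with $p^j\mid x+k$ is $\rho_j(x)=p^jx^{(j)}-x$. As $p>D$, for $j\ge1$ the numbers $\rho_j(x)$ are ordered in the same way as the $x^{(j)}$. Put $m=\rho_s(\gamma)+1$. The set $X=\{\be:e_3\in\gamma-1+m+\Z_{<0}\}$ is pointed of depth $s$. It gives the truncations $F_m$ and $F^{(1)}_{m'}$, where
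\[
pm'-m=p(1-\gamma^{(1)})-(1-\gamma)>0.
\]
Hence $F(t)/F^{(1)}(t^p)-F_m(t)/F^{(1)}_{m'}(t^p)=f_mt^m+O(t^{m+1})$.

It remains to compute $\ord_p(f_m)$. For $j>s$ no factor of $(x)_m$ is divisible by $p^j$, since $\rho_j(x)>p^s-1\ge m-1$. For $1\le j\le s$ the number of such factors is $\lfloor(m-1)/p^j\rfloor$, plus one if $x^{(j)}\le\gamma^{(j)}$. Therefore
\[
\ord_p(f_m)=\sum_{j=1}^s\bigl(\#\{i:\alpha_i^{(j)}<\gamma^{(j)}\}-1\bigr)=\nu(s).\qedhere
\]
\end{proof}

Our last example has integral parameters and missing monomials. Take
\[
f=v_1+v_2x^{-2}y^{-4}+v_3x+v_4y,\qquad\mu=\Delta^\circ,\qquad\beta=0.
\]
Here $M=\Z^3$ and $L$ is generated by $\bl=(-7,1,2,4)$. The interior lattice points are $(0,0)$, $(-1,-2)$ and $(0,-1)$, and only the first one occurs in $f$. The construction of \cite{BV2} gives the single series
\[
v_1^{-1}\sum_{k\ge0}\frac{(7k)!}{k!\,(2k)!\,(4k)!}\,(-\bv^{\bl})^k,
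\]
and by Theorem~\ref{converse} it violates \eqref{BV} for all large $p$. For $\xi\cdot\bl>0$ the three vectors $\bc(\bw)$ are
\[
(1,0,0,0),\qquad(\tfrac12,\tfrac12,0,0),\qquad(\tfrac14,\tfrac14,\tfrac12,0).
\]
So this series is the corner entry of a $3\times3$ matrix which satisfies Dwork's congruences with the full modulus for all $p\is1\pmod4$, with
\[
\Gamma^{-1}=\mathrm{diag}\bigl(-1,\ \Gamma_p(\tfrac12)^2,\ -\Gamma_p(\tfrac34)^2\,\Gamma_p(\tfrac12)\bigr).
\]
For $p\is3\pmod4$ the dash of the third vector has sum $2$. The third point is then not admissible, and Theorem~\ref{long} applies to the first two columns. For $\xi\cdot\bl<0$ the vectors are $\frac17(0,1,2,4)$, $\frac17(0,4,1,2)$ and $\frac17(0,2,4,1)$. The dash permutes them when $p\is1,2,4\pmod7$, and for these primes Theorem~\ref{main} again gives the full modulus.

\end{document}
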